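# Transition temperatures and critical anisotropy of a one-component $p$-wave Fermi gas beyond Gaussian fluctuation theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a one-component Fermi gas at a split $p$-wave resonance by expanding in $\epsilon=p_{\rm F}/|k_0|$, the ratio of the Fermi momentum to the effective-range parameter. Through first order in $\epsilon$, we obtain the superfluid transition temperature $T_{\rm c}$ and, in closed form, the critical anisotropy at which the $p_x+ip_y$-wave state disappears. The latter contains an $\epsilon\ln\epsilon$ fluctuation term that Gaussian theory omits. We also derive an equation for the lower transition temperature $T_0$ that holds down to $T_0=0$.

## 1 Introduction

The magnetic dipole interaction splits a $p$-wave Feshbach resonance into a $p_x$ channel and degenerate $p_y$ and $p_z$ channels [1]. When the $p_x$ channel is the most attractive, a $p_x$-wave superfluid appears at $T_{\rm c}$. If the splitting is below a critical value, a $p_x+ip_y$-wave state follows at a lower temperature $T_0$ [2–4].

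Inotani, Sigrist and Ohashi [5] computed both temperatures numerically in Gaussian fluctuation theory. They could not reach low temperatures, and gave the critical anisotropy in mean-field theory. Inotani and Ohashi [6] extended the numerical work to $T\lesssim0.01T_{\rm F}$. They found that $T_0$ depends on the cutoff function, so that further short-distance information is needed. Yao and Zhang [7] also studied $T_{\rm c}$ at the Gaussian level. In these calculations fluctuations enter only the number equation. Their effect on the gap equations, which select the pairing state, is left out.

In this paper, we include that effect by expanding in $\epsilon=p_{\rm F}/|k_0|$. The existence of such a small parameter was recognized in Refs. [2,4], and the idea of absorbing short-distance processes into few-body couplings is from Ref. [8]. Our results are Eq. (13) for $T_{\rm c}$, Eq. (17) for $T_0$, and Eq. (22) for the critical anisotropy. The expansion is asymptotic. As usual for dilute gases, its remainders are obtained by power counting and are not rigorous bounds.

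## 2 Short-range expansion for a $p$-wave superfluid Fermi gas

We set $\hbar$, $k_{\rm B}$, the atomic mass and the volume to one. At momenta well below $|k_0|$, atoms $c_{\bf k}$ (field $\psi$) and molecules $b_{i\bf q}$ ($i=x,y,z$) are governed by

$$
\begin{aligned}
H={}&\sum_{\bf k}\Big(\frac{k^2}{2}-\mu\Big)c^\dagger_{\bf k}c_{\bf k}
+\sum_{i\bf q}\Big(\frac{q^2}{4}+\nu_i-2\mu\Big)b^\dagger_{i\bf q}b_{i\bf q}
+\frac{\gamma}{2}\sum_{i{\bf kk}'}p_i\big(b^\dagger_{i\bf q}c_{{\bf k}'}c_{\bf k}+{\rm h.c.}\big)\\
&+\int d^3r:\Big[h\,\psi^\dagger\psi\,{\bf b}^\dagger\!\cdot{\bf b}
+\frac g2({\bf b}^\dagger\!\cdot{\bf b})^2
+\frac\lambda2({\bf b}^\dagger\!\cdot{\bf b}^\dagger)({\bf b}\cdot{\bf b})\Big]: .
\end{aligned}\tag{1}
$$

For a pair of atoms, ${\bf q}={\bf k}+{\bf k}'$ and ${\bf p}=({\bf k}-{\bf k}')/2$. Power divergences are absorbed into the couplings and dropped, as in dimensional regularization.

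Matching the amplitude $p^2/(-v_i^{-1}+k_0p^2/2-ip^3)$, where $v_i$ is the scattering volume and $k_0<0$, fixes $\gamma$ and $\nu_i$. The other couplings follow from the atom–molecule scattering length $a_{\rm am}$ and the molecule–molecule scattering lengths $a_0$ and $a_2$ for total angular momentum 0 and 2, all taken at the dissociation threshold:

$$
\gamma^2=\frac{48\pi}{|k_0|},\quad \nu_i=-\frac{2}{|k_0|v_i},\quad
h=3\pi a_{\rm am},\quad g=2\pi a_2,\quad \lambda=\frac{2\pi}{3}(a_0-a_2).\tag{2}
$$

We assume that these lengths are real and $O(1/|k_0|)$, with $a_0>a_2>0$. Inelastic decay, including trimer formation [8,9], is thus neglected, as in Refs. [5,6]. The couplings $\gamma^2,h,g,\lambda$ all have the dimension of length. Other Galilean-invariant interactions carry at least two more powers of length, and are smaller by $\epsilon^2$.

With $v_y=v_z$, we define

$$
\delta=\frac{v_x^{-1}-v_y^{-1}}{p_{\rm F}^3},\qquad
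a=\frac{a_0+2a_2}{3},\qquad
\alpha=\frac{2\lambda}{\gamma^2}=\frac{|k_0|(a_0-a_2)}{36}.\tag{3}
$$

The density is $n=p_{\rm F}^3/6\pi^2$, and the level splitting is $\delta\nu=\nu_y-\nu_x=4\epsilon\delta\,\varepsilon_{\rm F}$. The sharp cutoff $p_{\rm c}=\pi|k_0|/4$ of Ref. [5] produces the mean-field quartic term

$$
\sum_{k<p_{\rm c}}\frac{|\gamma{\bf b}\cdot{\bf k}|^4}{2k^6}=\frac{48\pi}{5|k_0|}\big(2|{\bf b}|^4+|{\bf b}\cdot{\bf b}|^2\big),
$$

so that theory corresponds to the Born value $\alpha=4/5$.

We take $\epsilon\to0$ at fixed $\nu_x<2\varepsilon_{\rm F}$, that is, $(v_xp_{\rm F}^3)^{-1}>-1/(2\epsilon)$. At weaker coupling $T_{\rm c}$ is exponentially small. To leading order, the fraction of atoms left in the Fermi sea at $T=0$ is

$$
x=\big[\max(\nu_x,0)/2\varepsilon_{\rm F}\big]^{3/2}.
$$

Orders of magnitude are in Fermi units, and $\tilde O$ allows powers of $\ln\epsilon$.

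Consider a uniform condensate ${\bf b}$ of density $\rho=|{\bf b}|^2$. The gap $\Delta_{\bf k}=\gamma{\bf b}\cdot{\bf k}$ is $O(\epsilon^{1/2})$ and is kept to all orders. Let

$$
\xi_k=\frac{k^2}{2}-\mu+h\rho,\qquad E_{\bf k}=\sqrt{\xi_k^2+|\Delta_{\bf k}|^2}.
$$

We write $c_{\bf k}=U_{\bf k}\beta_{\bf k}+V_{\bf k}\beta^\dagger_{-\bf k}$, with $U_{\bf k}V_{\bf k}=-\Delta_{\bf k}/2E_{\bf k}$. At $T=0$ the occupation is $n_{\bf k}=|V_{\bf k}|^2$. The effective potential is

$$
\Omega=\sum_i(\nu_i-2\mu)|b_i|^2+\frac g2\rho^2+\frac\lambda2|{\bf b}\cdot{\bf b}|^2+\Omega_1+\Omega_2+\cdots,\tag{4}
$$

where $\Omega_1=\sum_{\bf k}\{\xi_k/2-T\ln[2\cosh(E_{\bf k}/2T)]\}$. The term $\Omega_2$ is the second-order energy for creating one molecule and two quasiparticles. At $T=0$,

$$
\Omega_2=-\frac12\sum_{i{\bf kk}'}\frac{\big|\gamma p_iV_{\bf k}V_{{\bf k}'}+hb_i(U_{{\bf k}'}V_{\bf k}-U_{\bf k}V_{{\bf k}'})\big|^2}{R},
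\qquad R=E_{\bf k}+E_{{\bf k}'}+\frac{q^2}{4}.\tag{5}
$$

We call a term *isotropic* if it depends on ${\bf b}$ only through $\rho$. Such terms do not select the pairing state. The anisotropic part of $\Omega$ starts at order $\epsilon$, so we need it through order $\epsilon^2$.

At $T=0$, Eq. (4) contains all of it. Purely molecular loops begin with the Bogoliubov zero-point energy, of order $\epsilon^{5/2}$. Every other omitted diagram has at least two powers of $\epsilon$ besides those in the gap, and its $\epsilon^2$ part at zero gap is isotropic. Its gap dependence is strongest where $q^2$, $\xi$ and the frequencies are all of order $\Delta$. There, each insertion or loop added to $\Omega_2$ brings a factor no larger than $\tilde O(\epsilon/\Delta)$. The omitted anisotropic energy is therefore $\tilde O(\epsilon^{5/2})$.

At $T>0$ and fixed $\delta$, thermal molecules have the leading density $3n_T$, where $n_T=\zeta(3/2)(T/\pi)^{3/2}$. Their first-order interaction with the condensate, $(4g+2\lambda)n_T\rho$, is isotropic. Second-order terms have size $\epsilon^2T\int d^3q/q^4$, cut off at the Bogoliubov scale $q\sim\epsilon^{1/2}$. These terms, and the modes below that scale, contribute $O(\epsilon^{3/2}T)$.

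The atom loop also gives a four-molecule vertex, of size $\tilde O[\epsilon^2/(\theta\max(\theta,q))]$ with $\theta=\max(T,\epsilon^{1/2})$. Closing it with a thermal molecule gives $\tilde O(\epsilon^2T/\theta)$, which is no larger. The same estimate covers thermal quasiparticles in $\Omega_2$, since they occupy a fraction $T/\theta$ of the Fermi surface. It therefore suffices to keep the temperature in $\Omega_1$ and in the ideal depletion. The resulting error in the phase boundary, measured in $\delta$, is $\tilde O(\epsilon^{1/2}T)$.

We now evaluate $\Omega_1$ and $\Omega_2$ at $T=0$ for $0<x<1$. Define

$$
k_\mu^2=2(\mu-h\rho),\quad n_\mu=\frac{k_\mu^3}{6\pi^2},\quad D=\frac{k_\mu}{2\pi^2},\quad
s=\frac{|\gamma{\bf b}\cdot\hat{\bf k}|^2}{k_\mu^2},\quad \Lambda=\ln\frac1s .
$$

We use $k_\mu=1$ inside integrals and write $\langle\cdots\rangle$ for the average over $\hat{\bf k}$. Terms linear in $s$ are isotropic after averaging.

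Splitting the radial integral near $k=1$ gives

$$
\int_0^\infty \frac{k^4dk}{E}=\ln\frac{16}{s}-\frac{16}{3}+O(s\Lambda).
$$

We multiply by $-D/4$, integrate over $s$ and average. For the $p_x$-wave state this yields

$$
\Omega_1=\Omega_1\big|_{\Delta=0}-\frac{\gamma^2\rho\,n_\mu}{4}\Big(\ell-\frac{11}{3}\Big)+\tilde O(\epsilon^2),
\qquad \ell=\ln\frac{16k_\mu^2}{\gamma^2\rho}.\tag{6}
$$

The anisotropic $\epsilon^2$ part of $\Omega_1$ will be included through the exact identity (16).

In $\Omega_2$, the $h^2$ term is isotropic at order $\epsilon^2$. The $h\gamma$ term equals

$$
-\sum_{\bf k}\frac{{\rm Re}(\Delta^*_{\bf k}\,\delta\Delta_{\bf k})}{2E_{\bf k}},\qquad
\delta\Delta_{\bf k}=h\sum_{{\bf k}'}n_{{\bf k}'}\frac{\Delta_{\bf k}-\Delta_{{\bf k}'}}{R}.
$$

Its anisotropic part is the Cooper logarithm, for which we need $\delta\Delta_{\bf k}$ only at $k=1$ and to first order in the gap. There $R=1-p^2$, and $k'<1$ means $p<u$, where $u=\hat{\bf p}\cdot\hat{\bf k}$. Hence

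$$
\frac{\delta\Delta_{\bf k}}{\Delta_{\bf k}}=\frac{2h}{\pi^2}\int_0^1p^2dp\int_p^1du\,\frac{2pu}{1-p^2}=hD,\tag{7}
$$

and this term contributes $-hD^2\langle s\Lambda\rangle/2$.

The $\gamma^2$ term is nonanalytic in the gap only when an atom is near the Fermi surface. If just one is, the gap of the other can be set to zero. If both are, an additional contribution of order $s$ requires $q^2\sim\Delta$. At larger $q$ it vanishes because the change in $n_{\bf k}$ is odd in $\xi$. For $q^2\sim\Delta$ we have ${\bf k}'\simeq-{\bf k}$, so both atoms have the same $s$.

We may thus compute with $E^2=\xi^2+sk^2$ at constant $s$, and average afterwards. Using $p^2=1+\xi+\xi'-q^2/4$ and integrating over $q^2/4$, we obtain $-\gamma^2D^2\langle I(s)\rangle/2$, where

$$
I=\int d\xi\,d\xi'\,n_kn_{k'}W,\qquad
W=(1+\xi+\xi'+E+E')\ln\frac{E+E'+(k+k')^2/4}{E+E'+(k-k')^2/4}-kk'.\tag{8}
$$

Put $z=E-\xi-s$ and $y=E+\xi+s$. Then $zy=s(1-s)$, $2E=z+y$, and $n_k|d\xi|=(1+s/z)\,dz/2$ for $0<z<1-s$. Apart from terms linear in $s$ and higher orders, we can set $y=s/z$ and write

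$$
I=\frac14\int_0^1\!\!\int_0^1dz\,dz'\,\big[-\ln(E+E')+\Phi\big],\qquad
\Phi=(1+y)(1+y')W+\ln(E+E').
$$

Since $E+E'=(z+z')(1+s/zz')/2$, the first term contributes to $dI/ds$ the amount

$$
-\frac14\int_0^1\!\!\int_0^1\frac{dz\,dz'}{zz'+s}=-\frac{\Lambda^2}{8}-\frac{\pi^2}{24}+O(s).\tag{9}
$$

The function $\Phi$ stays bounded as $E,E'\to0$ and gives only a single logarithm. This comes from its term linear in $y$ in the range $s\ll z\ll1$, and equally from the primed variables. Its contribution to $I$ is

$$
\frac{s\Lambda}{2}\int_0^1dz'\,\partial_y\Phi\big|_{z=y=y'=0}.
$$

At $z=y'=0$ we have $k^2=1+y$, $k'^2=1-z'$ and $E+E'=(k^2-k'^2)/2$. It follows that

$$
(1+y)W=k^4w(k'/k),\qquad w(t)=\ln\frac{(1+t)(3-t)}{(1-t)(3+t)}-t .
$$

With $\int_0^1tw\,dt=4\ln2-7/3$, the required integral is

$$
\begin{aligned}
\int_0^1 2t\,dt\Big[2w-\frac{tw'}{2}+\frac{1}{1-t^2}\Big]
&=4\int_0^1tw\,dt+\int_0^1dt\Big[\frac{2t}{1+t}+\frac{6t^2}{9-t^2}+t^2\Big]\\
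&=23\ln2-13 .
\end{aligned}\tag{10}
$$

The anisotropic part of $\Omega_2$ is therefore $\langle\omega(s)\rangle$, with

$$
\omega'(s)=-\frac D4\Big\{2hD\Lambda+\gamma^2D\Big[(23\ln2-13)\Lambda-\frac{\Lambda^2}{4}\Big]\Big\}+{\rm const}.\tag{11}
$$

The number equation needs $\Omega_2$ only at zero gap. When the small molecular energy $\nu_x-2\mu$ is restored, $R=\nu_x-p^2$ is independent of $\mu$. Only the occupations are then differentiated, and $-\partial_\mu\Omega_2=\gamma^2D^2\int_0^1tw\,dt$. With Eq. (6), this gives

$$
n=2\rho+n_{\rm a}+\gamma^2Dn_\mu(12\ln2-7),\qquad
n_{\rm a}\equiv-\partial_\mu\Omega_1=n_\mu+\frac{\gamma^2D\rho}{4}(\ell-3).\tag{12}
$$

## 3 Transition temperatures and critical anisotropy

We begin with $T_{\rm c}$. In the normal phase, let $f_{\bf k}$ and $N_{i\bf q}$ be the free atomic and molecular occupations. Their densities are $n_{\rm F}$ and $n_i$, and $n_{\rm B}=\sum_in_i$. Wick's theorem gives the complete $O(\epsilon)$ correction to the thermodynamic potential:

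$$
hn_{\rm F}n_{\rm B}+\frac g2n_{\rm B}^2+\Big(\frac g2+\lambda\Big)\sum_in_i^2
+\frac{\gamma^2}{2}\sum_{i{\bf kk}'}p_i^2\,\frac{N_{i\bf q}(1-f_{\bf k}-f_{{\bf k}'})-f_{\bf k}f_{{\bf k}'}}{\nu_i-p^2}.
$$

This depends on $\mu$ only through the occupations. Its effect on the density is therefore that of the energy shifts

$$
\begin{aligned}
\sigma_{\bf k}&=hn_{\rm B}-\gamma^2\,{\rm P}\!\sum_{i{\bf k}'}p_i^2\,\frac{N_{i\bf q}+f_{{\bf k}'}}{\nu_i-p^2},\\
\sigma_{i\bf q}&=hn_{\rm F}+gn_{\rm B}+(g+2\lambda)n_i+\frac{\gamma^2}{2}\,{\rm P}\!\sum_{\bf p}p_i^2\,\frac{1-f_{{\bf q}/2+{\bf p}}-f_{{\bf q}/2-{\bf p}}}{\nu_i-p^2},
\end{aligned}
$$

where P denotes the principal value. To this order the transition occurs at $2\mu=\nu_x+\sigma_{x0}$, with the shifts evaluated at $2\mu=\nu_x$.

Perturbation theory fails only for the static mode of $b_x$ at $q\lesssim\epsilon$, because the other two components have a gap $\delta\nu\gg\epsilon^2$. This mode obeys the classical field theory of a one-component Bose gas with coupling $g+\lambda=2\pi a$. For such a gas, critical fluctuations lower the critical density by $\frac32c\,a\,n_T^{4/3}$ [10], and lattice calculations give $c=1.32\pm0.02$ [11]. Thus $T_{\rm c}$ solves

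$$
n=\sum_{\bf k}f\Big(\frac{k^2-\nu_x-\sigma_{x0}}{2}+\sigma_{\bf k}\Big)
+2\sum_{i\bf q}N\Big(\frac{q^2}{4}+\nu_i-\nu_x+\sigma_{i\bf q}-\sigma_{x0}\Big)
-3c\,a\,n_T^{4/3},\tag{13}
$$

where $f$ and $N$ are the Fermi and Bose functions. Each further loop of the gapped static modes brings a factor $\epsilon/\sqrt{\delta\nu}$. The error is therefore $\tilde O(\epsilon^{3/2})$ for $\delta$ of order one or larger.

At leading order, the right side of Eq. (13) increases with $T$ and decreases with $\delta\nu$. Anisotropy then raises $T_{\rm c}$ throughout our coupling range.

At strong coupling no free atoms remain, and Eq. (13) becomes

$$
\frac n2=n_T+2n_y-2(g+2\lambda)(n_T-n_y)\frac{\partial n_y}{\partial\,\delta\nu}-\frac32c\,a\,n_T^{4/3}.\tag{14}
$$

Here $n_y=(T/\pi)^{3/2}{\rm Li}_{3/2}(e^{-\delta\nu/T})$, and $\delta\nu$ includes the vacuum level shifts. The first two terms are the ideal-gas result of Ref. [6]. For $\delta\nu\ll T$ the other two sum to

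$$
\Big(\frac T\pi\Big)^2\Big[\frac{8\pi}{3}(2a_0+a_2)-\frac c2\,\zeta(3/2)^{4/3}(a_0+2a_2)\Big]>0 .
$$

For $\delta\nu\gg T$ only the negative correction survives. Molecular repulsion thus lowers $T_{\rm c}$ at small splitting and raises it at large splitting.

We next turn to $T_0$. Any condensate can be written as ${\bf b}=e^{i\varphi}(\sqrt{\rho_1}\,{\bf e}_1+i\sqrt{\rho_2}\,{\bf e}_2)$, with real orthonormal vectors ${\bf e}_j$ and $\rho_1\ge\rho_2$. Only the splitting energy depends on these vectors, and

$$
\delta\nu\,(\rho-\rho_1e_{1x}^2-\rho_2e_{2x}^2)\ge\delta\nu\,\rho_2 .
$$

Up to symmetry, the minimum therefore has ${\bf b}=(\sqrt{\rho-\rho_y},\,i\sqrt{\rho_y},\,0)$.

For this state $|\Delta_{\bf k}|^2$ is linear in $\rho_y$. The derivative of the summand of $\Omega_1$ with respect to $|\Delta_{\bf k}|^2$ is $-K/2$, where $K(E^2)=\tanh(E/2T)/2E$ is decreasing. That summand is thus convex in $\rho_y$, and $\lambda(\rho-2\rho_y)^2/2$ is strictly convex. (Ref. [12] uses such convexity for chiral pairing in two dimensions.) The leading-order minimum is consequently unique. It has $\rho_y>0$ exactly when $\partial\Omega/\partial\rho_y<0$ at $\rho_y=0$, and the boundary is found by setting this derivative to zero.

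In the $p_x$-wave state, $\Lambda=\Lambda_0-2\ln|\hat k_x|$ with $\Lambda_0=\ell-4\ln2$, so

$$
\langle(\hat k_y^2-\hat k_x^2)\Lambda\rangle=\frac23,\qquad
\langle(\hat k_y^2-\hat k_x^2)\Lambda^2\rangle=\frac43\Lambda_0+\frac{32}{9}.
$$

Using Eq. (11) and multiplying the derivative by $2/\gamma^2$, we obtain

$$
\frac{\pi}{2}n\delta=2\alpha\rho+S+n_\mu D\Big[2h+\gamma^2\Big(23\ln2-\frac{43}{3}-\frac{\Lambda_0}{2}\Big)\Big],\tag{15}
$$

where $S=\sum_{\bf k}(k_y^2-k_x^2)K$.

Two integrations by parts simplify $S$. First, $\sum_{\bf k}(k_x\partial_{k_y}-k_y\partial_{k_x})(k_xk_yK)=0$. Second, $n_{\rm a}=\sum_{\bf k}(\frac12-\xi K)=\sum_{\bf k}k_y^2(K+2\xi^2K')$. Together with $-f'(E)=K+2E^2K'$, they give

$$
S=-2\sum_{\bf k}k_y^2|\Delta_{\bf k}|^2K'=n_{\rm a}+\sum_{\bf k}k_y^2f'(E_{\bf k}).\tag{16}
$$

Thus $S$ is the superfluid density of the atoms perpendicular to the $x$ axis. Evaluating the first form at the Fermi surface gives $S\simeq n_\mu[1-Y(\Delta_0/T)]$, where $\Delta_0=\gamma p_{\rm F}x^{1/3}\sqrt\rho$ and

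$$
Y(r)=\frac38\int_0^1dt\,(1-t^2)\int_{-\infty}^{\infty}du\;{\rm sech}^2\frac{\sqrt{u^2+r^2t^2}}{2}.
$$

The function $Y$ decreases strictly from 1 to 0. Its limits are $1-Y\simeq7\zeta(3)r^2/20\pi^2$ for small $r$, and $Y\simeq3\pi\ln2/(2r)$ for large $r$.

The leading condensate density is $\rho(T)=[n-n_{\rm F}(T)]/2-3n_T$, with $n_{\rm F}$ taken at $\mu=\nu_x/2$. Let $\delta_{\rm c}$ be the solution of Eq. (15) at $T=0$. Subtracting that case, we find

$$
\frac\pi2(\delta_{\rm c}-\delta)=x\,Y\Big(\frac{\Delta_0(T_0)}{T_0}\Big)+\frac{2\alpha}{n}\big[\rho(0)-\rho(T_0)\big]
+\tilde O(\epsilon^{3/2}+\epsilon^{1/2}T_0).\tag{17}
$$

Because the atomic density of states increases with energy, $n_{\rm F}(T)$ increases and $\rho(T)$ decreases. The explicit right side of Eq. (17) is therefore strictly increasing in $T_0$. Its solution is unique and decreases strictly with anisotropy.

For $x>0$, the value $\delta_*=2\alpha(1-x)/\pi$ separates two temperature scales.

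- For $0<\delta<\delta_*$, $T_0$ remains of order $T_{\rm F}$ and solves $\rho(T_0)=\pi n\delta/4\alpha$. The molecules drive the transition, as in a ferromagnetic spin-1 Bose gas [13].
- For $\delta_*<\delta<\delta_{\rm c}$, it solves $Y(\Delta_0/T_0)=\pi(\delta_{\rm c}-\delta)/2x$. The Fermi sea is then essential, and $T_0\propto\epsilon^{1/2}T_{\rm F}$.
- At $\delta=\delta_*$, the term $x(1-Y)\propto\epsilon/T_0^2$ balances the depletion $\propto T_0^{3/2}$, so $T_0\propto\epsilon^{2/7}T_{\rm F}$.

Near the end point, but outside the error window of Eq. (17),

$$
T_0\simeq\frac{4T_{\rm F}}{3x^{2/3}\ln2}\sqrt{\frac{\epsilon(1-x)}{\pi}}\;(\delta_{\rm c}-\delta).\tag{18}
$$

The linear law comes from the line node, as in the general analysis of Ref. [14].

It remains to find $\delta_{\rm c}$. At $T=0$, Eq. (16) gives $S=n_{\rm a}$. Eliminating $n_{\rm a}$ between Eqs. (12) and (15) yields

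$$
\frac\pi2n\delta_{\rm c}=\alpha n+(1-\alpha)(n-2\rho)+n_\mu D\Big[2h+\gamma^2\Big(13\ln2-\frac{22}{3}-\frac\ell2\Big)\Big].\tag{19}
$$

The gap equation $\partial_\rho\Omega=0$ follows from Eqs. (4) and (6):

$$
k_\mu^2=\nu_x+(g+\lambda-2h)\rho+hn_\mu-\frac{\gamma^2n_\mu}{4}\Big(\ell-\frac{14}{3}\Big).\tag{20}
$$

In correction terms we may put $n_\mu=xn$, $2\rho=(1-x)n$ and $\gamma^2D=24\epsilon x^{1/3}/\pi$. Substituting Eq. (20) into Eq. (12) gives $1-2\rho/n=x+3\epsilon x^{1/3}A/\pi$, where

$$
\begin{aligned}
A&=(1-2x)\Big(\ell-\frac{|k_0|a_{\rm am}}{4}\Big)+(1-x)\Big(\frac{|k_0|a}{12}-3\Big)+x\Big(96\ln2-\frac{154}{3}\Big),\\
\ell&=\ln\frac{4\pi x^{2/3}}{(1-x)\epsilon}.
\end{aligned}\tag{21}
$$

For $0<x<1$, the critical anisotropy is therefore

$$
\boxed{\;
\begin{aligned}
\frac\pi2\delta_{\rm c}={}&\alpha+(1-\alpha)x\\
&+\frac{3\epsilon x^{1/3}}{\pi}\Big[(1-\alpha)A+x\Big(|k_0|a_{\rm am}+104\ln2-\frac{176}{3}-4\ell\Big)\Big]+\tilde O(\epsilon^{3/2}).
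\end{aligned}\;}\tag{22}
$$

For $\nu_x\le0$ there is no Fermi sea, and $\Omega_2$ does not contribute at this order. From $\Omega_1\simeq-\gamma^2\rho|2\mu|^{3/2}/24\pi$ we get $n_{\rm a}=-6\rho\sqrt{|\nu_x|}/|k_0|$. This is negative because the divergent part has been absorbed into $\rho$. Hence

$$
\frac\pi2\delta_{\rm c}=\alpha-3(1-\alpha)\frac{\sqrt{|\nu_x|}}{|k_0|}+\tilde O(\epsilon^{3/2}).\tag{23}
$$

With $\alpha=4/5$, the leading terms reproduce the mean-field limits $\delta_{\rm c}=2/\pi$ and $8/(5\pi)$ of Refs. [3,6]. At leading order, the additional short-distance information called for in Ref. [6] is the single length $a_0-a_2$.

Equation (22) also shows what Gaussian theory misses. The coefficient of $\epsilon\ln(1/\epsilon)$ in $\delta_{\rm c}$ is

$$
\frac{6x^{1/3}}{\pi^2}\big[(1-\alpha)(1-2x)-4x\big].\tag{24}
$$

The term $-4x$ comes from the double logarithm in Eq. (9), which describes the virtual conversion of two nearly opposite atoms into a slow molecule. A theory with mean-field gap equations lacks the last term of Eq. (15). Its number equation cannot restore the logarithm, because the fluctuation term in Eq. (12) contains none.

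The scheme of Refs. [5,6] therefore retains only $(1-\alpha)(1-2x)$. Even if the Born value $\alpha=4/5$ is granted, its leading correction has the wrong sign for $1/22<x<1/2$. For $1/2<x<1$ it is too small by a factor exceeding 21.

## 4 Summary

We have obtained $T_{\rm c}$ and the critical anisotropy of a resonant one-component $p$-wave Fermi gas through first order in $p_{\rm F}/|k_0|$, in terms of few-body scattering parameters. Both contain contributions absent from Gaussian fluctuation theory. The equation for $T_0$ gives the leading behavior at all temperatures and is accurate through first order near $T_0=0$. It shows that anisotropy suppresses $T_0$ in two stages, first to the scale $\epsilon^{1/2}T_{\rm F}$ and then linearly to zero.

The results assume elastic collisions, $a_0>a_2>0$ and $\nu_x<2\varepsilon_{\rm F}$. They locate the boundaries to the stated accuracy, but do not determine the order of the lower transition inside its critical region. At the value $\epsilon=1/30$ used in Ref. [5], $\gamma^2D$ reaches about $1/4$, so higher orders may matter quantitatively there.

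## References

1. C. Ticknor, C. A. Regal, D. S. Jin, and J. L. Bohn, Phys. Rev. A **69**, 042712 (2004).
2. V. Gurarie, L. Radzihovsky, and A. V. Andreev, Phys. Rev. Lett. **94**, 230403 (2005).
3. C.-H. Cheng and S.-K. Yip, Phys. Rev. Lett. **95**, 070404 (2005).
4. V. Gurarie and L. Radzihovsky, Ann. Phys. **322**, 2 (2007).
5. D. Inotani, M. Sigrist, and Y. Ohashi, arXiv:1207.1763.
6. D. Inotani and Y. Ohashi, arXiv:1508.06691.
7. J. Yao and S. Zhang, arXiv:1609.06476.
8. J. Levinsen, N. R. Cooper, and V. Gurarie, Phys. Rev. Lett. **99**, 210402 (2007).
9. M. Jona-Lasinio, L. Pricoupenko, and Y. Castin, Phys. Rev. A **77**, 043611 (2008).
10. G. Baym, J.-P. Blaizot, M. Holzmann, F. Laloë, and D. Vautherin, Phys. Rev. Lett. **83**, 1703 (1999).
11. P. Arnold and G. Moore, Phys. Rev. Lett. **87**, 120401 (2001).
12. M. Cheng, K. Sun, V. Galitski, and S. Das Sarma, arXiv:0908.2805.
13. Y. Kawaguchi, N. T. Phuc, and P. B. Blakie, arXiv:1202.0094.
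14. S. Han, G. Y. Cho, and E.-G. Moon, arXiv:1601.00975.
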